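\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ext}{\mathsf{ext}}
\newcommand{\clco}{\overline{\mathsf{co}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr M}
\newcommand{\D}{\mathscr D}
\newcommand{\e}{\varepsilon}

\title[Planar vector measures and simple curves]{A short proof of the decomposition of planar vector measures into simple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

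\begin{document}

\begin{abstract}
Bonicatto and Gusev proved that a finite vector measure on $\R^2$ whose divergence is a finite measure is a superposition, without cancellation, of simple Lipschitz curves. We give a short proof from Green's formula for polygons and textbook results of functional analysis and measure theory. It uses neither the theory of $BV$ functions and sets of finite perimeter, nor the decomposition theorems of Smirnov and Paolini--Stepanov. Loops and arcs are obtained together, from one application of Choquet's Theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns finite $\R^2$-valued Borel measures $\bm\mu$ on the plane which satisfy, as distributions,
\begin{equation}\label{e-div}
\dive\bm\mu=\rho
\end{equation}
for some finite signed measure $\rho$. The basic examples come from curves. Let $\Gamma$ be the set of Lipschitz maps $\gamma\colon[0,1]\to\R^2$, with the uniform distance. Integration along $\gamma\in\Gamma$ defines a measure $\bm\mu_\gamma$,
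\begin{equation*}
\langle\bm\mu_\gamma,\Phi\rangle:=\int_0^1\Phi(\gamma(t))\cdot\gamma'(t)\,dt,\qquad \Phi\in C_0(\R^2;\R^2),
\end{equation*}
whose divergence is $\delta_{\gamma(0)}-\delta_{\gamma(1)}$. We call $\gamma$ \emph{simple} if $\gamma(s)\ne\gamma(t)$ whenever $0<t-s<1$. Thus a simple curve is an injective arc or a Jordan loop. Our aim is a short proof of the following result.

\begin{mthm*}[Bonicatto--Gusev \cite{BG}]
Let the finite measures $\bm\mu$ and $\rho$ on $\R^2$ satisfy \eqref{e-div}. Then there is a $\sigma$-finite non-negative Borel measure $\eta$ on $\Gamma$, concentrated on simple curves, such that
\begin{subequations}
\begin{align}
\bm\mu&=\int_\Gamma\bm\mu_\gamma\,d\eta(\gamma),\label{e-a}\\
|\bm\mu|&=\int_\Gamma|\bm\mu_\gamma|\,d\eta(\gamma),\label{e-b}\\
|\dive\bm\mu|&=\int_\Gamma|\dive\bm\mu_\gamma|\,d\eta(\gamma).\label{e-c}
\end{align}
\end{subequations}
\end{mthm*}

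This contains the formulation of \cite{BG}, which asks that $\eta$-almost every $\bm\mu_\gamma$ be induced by some curve injective on $[0,1)$. The statement is false in $\R^d$ for $d\ge3$, see \cite{Smi}.

In \cite{BG} the measure $\bm\mu$ is first split into an acyclic part and a divergence-free part. The former is decomposed by quoting the theorem of Smirnov and Paolini--Stepanov \cite{Smi,PS}. The latter is written as $\nabla^\perp f$, with $f$ of finite variation, and is treated in two ways: through the extreme points of a ball of such functions, and by splitting $f$ into monotone functions. Baratchart, Villalobos Guill\'en and Hardin \cite{BVH} obtained the divergence-free case independently, with more information on $\eta$, by studying the components of the superlevel sets of $f$. All three arguments depend on the Coarea Formula and on the description of planar sets of finite perimeter by Jordan curves \cite{ACMM}. Streamlined proofs of Smirnov's decompositions into curves of bounded length are given in \cite{RW}; those decompositions need not consist of simple curves or satisfy \eqref{e-c}.

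Our proof uses none of these results. We work directly with the convex set
\begin{equation*}
B:=\{\bm\mu:\ \|\bm\mu\|+\|\dive\bm\mu\|\le1\}.
\end{equation*}
A separation argument shows that $B$ is the closed convex hull of normalized polygonal curves, and that simple closed polygons suffice for its divergence-free elements (Section~\ref{s-polygons}). By Milman's Theorem, an extreme point of $B$ is then a limit of \emph{single} normalized polygonal curves. These curves can neither become very long nor disappear. If the limit has non-zero divergence, this is because a curve has only two endpoints. If the limit is divergence-free, it follows from Green's formula. Hence the Arzel\`a--Ascoli Theorem provides a limit curve, and extremality allows us to take it simple (Section~\ref{s-extreme}). Choquet's Theorem then gives \eqref{e-a}--\eqref{e-c} at once (Section~\ref{s-proof}).

\subsection{Sources of the argument}
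The use of Choquet's Theorem, followed by a measurable choice of curves and a comparison of total masses, is taken from the first proof in \cite{BG}, where the strategy is traced to a remark in \cite{Smi}. The extreme points of $B$ were described by Laville, Blanc-F\'eraud and Aubert \cite{LBA} with the help of Smirnov's decomposition; here the deduction runs from extreme points to the decomposition. The function $u$ in Lemma~\ref{l-potential} is a variant of Ma\~n\'e's action potential, and of Rockafellar's potential for a cyclically monotone set. Approximating closed measures by closed curves through duality is a known device of weak KAM theory, see \cite[Theorem 31]{Ber} and \cite[Theorem 4.15]{SS}. The approximation of divergence-free measures by sums of loops is also known: it was asserted by Bourgain and Brezis and is proved in \cite{GHS}. What we add is the observation that such an approximation, combined with Milman's Theorem and the elementary estimate \eqref{e-green}, already identifies the extreme points.

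\section{Preliminaries and notation}

\subsection{General notation}
Let $\M$ be the space of finite $\R^2$-valued Borel measures on $\R^2$, and let $\D:=C_c^\infty(\R^2;\R^2)$. We give $\M$ the weak topology induced by $\D$. It is Hausdorff and locally convex, and its continuous linear functionals are the maps $\langle\cdot,\Phi\rangle$ with $\Phi\in\D$. The total variations
\begin{align*}
\|\bm\mu\|&=\sup\{\langle\bm\mu,\Phi\rangle:\ \Phi\in\D,\ |\Phi|\le1\},\\
\|\dive\bm\mu\|&=\sup\{\langle\bm\mu,\nabla\varphi\rangle:\ \varphi\in C_c^\infty(\R^2),\ |\varphi|\le1\}\in[0,+\infty]
\end{align*}
are lower semicontinuous. We set $N(\bm\mu):=\|\bm\mu\|+\|\dive\bm\mu\|$ and
\begin{equation*}
B:=\{\bm\mu\in\M:\ N(\bm\mu)\le1\},\qquad B_0:=\{\bm\mu\in B:\ \dive\bm\mu=0\}.
\end{equation*}
On $\{\|\bm\mu\|\le1\}$ our topology is the usual weak* topology. Hence the closed convex sets $B$ and $B_0$ are compact and metrizable.

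If $N(\bm\mu)<\infty$, then
\begin{equation}\label{e-parts}
\int\nabla\varphi\cdot d\bm\mu=-\int\varphi\,d(\dive\bm\mu)
\end{equation}
for every bounded smooth $\varphi$ with bounded gradient. To see this, test with $\varphi(x)\chi(x/R)$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ near the origin, and let $R\to\infty$.

\subsection{Curves in \texorpdfstring{$\R^2$}{R2}}\label{ss-curves}
A curve $\gamma\in\Gamma$ is \emph{closed} if $\gamma(0)=\gamma(1)$. It is \emph{polygonal} if it runs through finitely many segments with constant speed; constant curves are allowed. Restrictions and concatenations are tacitly reparametrized on $[0,1]$. Both $\bm\mu_\gamma$ and the length $\ell(\gamma):=\int_0^1|\gamma'|\,dt$ are additive under concatenation. We define
\begin{equation*}
w(\gamma):=\ell(\gamma)+\|\dive\bm\mu_\gamma\|=
\begin{cases}
\ell(\gamma)&\text{if $\gamma$ is closed},\\
\ell(\gamma)+2&\text{otherwise}.
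\end{cases}
\end{equation*}
Since $\|\bm\mu_\gamma\|\le\ell(\gamma)$, for non-constant $\gamma$ we have
\begin{equation*}
\bm\nu_\gamma:=\frac{\bm\mu_\gamma}{w(\gamma)}\in B.
\end{equation*}

Let $\Gamma_m$ be the set of $m$-Lipschitz curves, which is closed in $C([0,1];\R^2)$. The map $\gamma\mapsto\bm\mu_\gamma$ is continuous on $\Gamma_m$. Indeed, if $\gamma_n\to\gamma$ in $\Gamma_m$ and $\Phi\in\D$, then $\Phi\circ\gamma_n\to\Phi\circ\gamma$ uniformly and $\gamma_n'\to\gamma'$ weakly* in $L^\infty$. As $\Gamma=\bigcup_m\Gamma_m$ and $\ell$ is lower semicontinuous, the maps $w$ and $\gamma\mapsto\bm\nu_\gamma$ are Borel. The functions $\gamma\mapsto|\bm\mu_\gamma|(A)$ and $\gamma\mapsto|\dive\bm\mu_\gamma|(A)$ are lower semicontinuous on each $\Gamma_m$ when $A$ is open, so by Dynkin's lemma they are Borel for every Borel set $A$. Finally, the set $\Gamma_{\mathrm s}$ of simple curves is Borel in $C([0,1];\R^2)$, being the intersection of $\Gamma$ with the open sets
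\begin{equation*}
\{\gamma:\ \gamma(s)\ne\gamma(t)\text{ whenever }1/k\le t-s\le1-1/k\},\qquad k=2,3,\dots
\end{equation*}

We need one fact which is specific to the plane. A simple closed polygonal curve $\gamma$ bounds a region $E$, which lies in a square of side $\ell(\gamma)$. Green's formula gives $\langle\bm\mu_\gamma,\Phi\rangle=\pm\int_E\curl\Phi\,dx$ for $\Phi\in\D$. Dividing by $w(\gamma)=\ell(\gamma)$ we get
\begin{equation}\label{e-green}
|\langle\bm\nu_\gamma,\Phi\rangle|\le\min\left\{\frac{\|\curl\Phi\|_{L^1}}{w(\gamma)},\ w(\gamma)\,\|\curl\Phi\|_{L^\infty}\right\}.
\end{equation}

\subsection{Extreme points and measurable selection}
We write $\ext K$ for the set of extreme points of $K$, and $\clco(S)$ for the closed convex hull of $S$. In the next two classical statements, $K$ is a compact convex subset of a Hausdorff locally convex space.

\begin{theorem}[Milman, {\cite[Proposition 1.5]{Phe}}]\label{t-milman}
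If $K=\clco(S)$, then $\ext K$ is contained in the closure of $S$.
\end{theorem}

\begin{theorem}[Choquet, {\cite[Proposition 1.3 and Section 3]{Phe}}]\label{t-choquet}
Let $K$ be metrizable. Then $\ext K$ is Borel, and for each $x\in K$ there is a Borel probability measure $\pi$ concentrated on $\ext K$ such that $\Lambda(x)=\int\Lambda\,d\pi$ for all continuous linear functionals $\Lambda$.
\end{theorem}

We also use a standard consequence of von Neumann's selection theorem.

\begin{theorem}[{\cite{Lub}, \cite[Theorem 9.1.5]{Bog}}]\label{t-lift}
Let $X$ be a Borel subset of a Polish space, let $Y$ be a Polish space and let $f\colon X\to Y$ be Borel. Every Borel probability measure on $Y$ concentrated on a Borel subset of $f(X)$ is the image under $f$ of a Borel probability measure on $X$.
\end{theorem}

\section{Polygonal curves and the unit ball}\label{s-polygons}

We first show that a bound on the integrals of a test field along polygonal curves implies a bound on its integral against any solution of \eqref{e-div}.

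\begin{lemma}\label{l-potential}
Let $\Phi\in\D$ and put $g(\gamma):=\langle\bm\mu_\gamma,\Phi\rangle-\ell(\gamma)$. Suppose that $g\le0$ on simple closed polygonal curves. Then $M:=\sup\{g(\gamma):\gamma\text{ polygonal}\}$ is finite, and
\begin{equation*}
\langle\bm\mu,\Phi\rangle\le\|\bm\mu\|+\frac M2\,\|\dive\bm\mu\|\qquad\text{whenever }N(\bm\mu)<\infty.
\end{equation*}
\end{lemma}

\begin{proof}
The function $g$ is additive under concatenation, and $|g|\le C\ell$ with $C:=1+\|\Phi\|_{L^\infty}$.

\emph{Step 1. We have $g\le0$ on all closed polygonal curves.}
Subdivide each edge of such a curve at the vertices lying on it and at its intersections with non-parallel edges. Any two of the new edges either coincide as sets or meet at most in a common endpoint. Let $x_0,\dots,x_n=x_0$ be the successive vertices, and argue by induction on $n$. If $n\le2$, the curve is constant or runs back and forth along a segment, so it induces the zero measure and $g\le0$. If $n\ge3$ and $x_0,\dots,x_{n-1}$ are distinct, the curve is simple and the hypothesis applies. Otherwise $x_i=x_j$ for some $0\le i<j<n$, and we add the inequalities for the two closed curves $x_i,\dots,x_j$ and $x_0,\dots,x_i,x_{j+1},\dots,x_n$, which have fewer edges.

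\emph{Step 2. The number $M$ is finite.}
Let $D$ be a closed disc containing $\supp\Phi$, and let $\gamma$ be polygonal. If $\gamma$ misses $D$, then $g(\gamma)\le0$. Otherwise, discard the parts of $\gamma$ before its first visit to $D$ and after its last one. This does not decrease $g$. Closing what remains by a segment and applying Step 1, we find $g(\gamma)\le C\diam D$.

\emph{Step 3. Construction of a potential.}
Define
\begin{equation*}
u(x):=\sup\{g(\gamma):\ \gamma\text{ polygonal},\ \gamma(1)=x\}-\frac M2 .
\end{equation*}
The constant curve is admissible, so $|u|\le M/2$. Appending the segment from $x$ to $x+h$ to the curves ending at $x$ gives
\begin{equation}\label{e-sub}
u(x+h)-u(x)\ge\int_0^1\Phi(x+th)\cdot h\,dt-|h|\qquad\text{for all }x,h\in\R^2.
\end{equation}
In particular $u$ is $C$-Lipschitz. Let $u_\e$ and $\Phi_\e$ be the convolutions of $u$ and $\Phi$ with a standard non-negative mollifier. They also satisfy \eqref{e-sub}. Taking $h=se$ with $|e|=1$, dividing by $s$ and letting $s\downarrow0$, we obtain $(\Phi_\e-\nabla u_\e)\cdot e\le1$. Hence $|\Phi_\e-\nabla u_\e|\le1$ everywhere, and by \eqref{e-parts}
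\begin{equation*}
\langle\bm\mu,\Phi_\e\rangle=\int(\Phi_\e-\nabla u_\e)\cdot d\bm\mu-\int u_\e\,d(\dive\bm\mu)\le\|\bm\mu\|+\frac M2\,\|\dive\bm\mu\|.
\end{equation*}
Since $\Phi_\e\to\Phi$ uniformly as $\e\to0$, the lemma follows.
\end{proof}

\begin{proposition}\label{p-hull}
We have $B=\clco(S)$ and $B_0=\clco(S_0)$, where
\begin{align*}
S&:=\{\bm\nu_\gamma:\ \gamma\text{ polygonal and non-constant}\},\\
S_0&:=\{\bm\nu_\gamma:\ \gamma\text{ polygonal, simple and closed}\}.
\end{align*}
\end{proposition}

\begin{proof}
Clearly $\clco(S)\subset B$ and $\clco(S_0)\subset B_0$. Both hulls contain $0$, because reversing $\gamma$ changes the sign of $\bm\nu_\gamma$.

Suppose that $\bm\mu\in B\setminus\clco(S)$. By the Hahn--Banach Theorem there is $\Phi\in\D$ with $\langle\cdot,\Phi\rangle\le1$ on $S$ and $\langle\bm\mu,\Phi\rangle>1$. The first condition says that $g(\gamma)\le\|\dive\bm\mu_\gamma\|$ for all polygonal $\gamma$. So Lemma~\ref{l-potential} applies with $M\le2$ and gives $\langle\bm\mu,\Phi\rangle\le N(\bm\mu)\le1$, a contradiction.

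Likewise, if $\bm\mu\in B_0\setminus\clco(S_0)$, there is $\Phi\in\D$ with $\langle\cdot,\Phi\rangle\le1$ on $S_0$ and $\langle\bm\mu,\Phi\rangle>1$. The first condition is exactly the hypothesis of Lemma~\ref{l-potential}. As $\dive\bm\mu=0$, the lemma gives $\langle\bm\mu,\Phi\rangle\le\|\bm\mu\|\le1$, again a contradiction.
\end{proof}

\section{Extreme points of the unit ball}\label{s-extreme}

\begin{proposition}\label{p-extreme}
Every $\bm\nu\in\ext B$ is equal to $\bm\nu_\gamma$ for some simple curve $\gamma$.
\end{proposition}

\begin{proof}
Extremality implies $N(\bm\nu)=1$. Fix $\Phi\in\D$ with $\langle\bm\nu,\Phi\rangle\ne0$.

\emph{Step 1. There are polygonal curves $\gamma_n$ such that $\bm\nu_{\gamma_n}\to\bm\nu$ and $w(\gamma_n)$ stays in a compact subset of $(0,\infty)$.}
Suppose first that $\dive\bm\nu\ne0$. Proposition~\ref{p-hull} and Theorem~\ref{t-milman} provide $\bm\nu_{\gamma_n}\in S$ converging to $\bm\nu$. By lower semicontinuity, for large $n$
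\begin{equation*}
\frac{\|\dive\bm\mu_{\gamma_n}\|}{w(\gamma_n)}\ge\frac12\|\dive\bm\nu\|>0 .
\end{equation*}
The numerator must then equal $2$, and so $2\le w(\gamma_n)\le4/\|\dive\bm\nu\|$.

Suppose now that $\dive\bm\nu=0$. Then $\bm\nu$ is also an extreme point of $B_0$, and the same two results provide $\bm\nu_{\gamma_n}\in S_0$ converging to $\bm\nu$. Since $\langle\bm\nu_{\gamma_n},\Phi\rangle$ has a non-zero limit, \eqref{e-green} keeps $w(\gamma_n)$ away from $0$ and $\infty$.

\emph{Step 2. We have $\bm\nu=\bm\nu_\gamma$ for a curve $\gamma$ of constant speed.}
Passing to a subsequence, assume that $w(\gamma_n)\to c\in(0,\infty)$ and $\ell(\gamma_n)\to L$. The curve $\gamma_n$ is $\ell(\gamma_n)$-Lipschitz, and for large $n$ it meets the compact set $\supp\Phi$. By the Arzel\`a--Ascoli Theorem, a further subsequence converges uniformly to an $L$-Lipschitz curve $\gamma$. Then $\bm\mu_\gamma=\lim\bm\mu_{\gamma_n}=c\bm\nu$, and lower semicontinuity yields
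\begin{equation*}
c=N(\bm\mu_\gamma)\le\ell(\gamma)+\|\dive\bm\mu_\gamma\|\le L+\|\dive\bm\mu_\gamma\|\le\lim_{n\to\infty}w(\gamma_n)=c .
\end{equation*}
Thus $w(\gamma)=c$ and $\ell(\gamma)=L$. It follows that $\bm\nu=\bm\nu_\gamma$ and $|\gamma'|=L$ a.e. Moreover $L>0$, since $\bm\nu\ne0$.

\emph{Step 3. The curve can be taken simple.}
If $\gamma$ is injective we are done, so assume that
\begin{equation*}
Z:=\{(s,t):\ 0\le s<t\le1,\ \gamma(s)=\gamma(t)\}
\end{equation*}
is not empty. For $(s,t)\in Z$ consider the closed curve $\sigma:=\gamma|_{[s,t]}$, and put $a:=w(\sigma)=L(t-s)\in(0,c]$. The measure $\bm\mu_\gamma-\bm\mu_\sigma$ has total variation at most $L-a$ and the same divergence as $\bm\mu_\gamma$. Hence $N(\bm\mu_\gamma-\bm\mu_\sigma)\le c-a$, that is, $\bm\mu_\gamma-\bm\mu_\sigma=(c-a)\bm\nu'$ for some $\bm\nu'\in B$. Therefore
\begin{equation*}
\bm\nu=\frac ac\,\bm\nu_\sigma+\Bigl(1-\frac ac\Bigr)\bm\nu',
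\end{equation*}
and extremality gives $\bm\nu=\bm\nu_\sigma$.

In particular $\bm\nu(\R^2)=(\gamma(t)-\gamma(s))/a=0$, so the support of the non-zero measure $\bm\nu$ is not a single point. This support lies on $\sigma$, whence
\begin{equation*}
L(t-s)\ge\diam(\supp\bm\nu)>0\qquad\text{for all }(s,t)\in Z.
\end{equation*}
Consequently $Z$ is compact, and we may choose $(s,t)\in Z$ minimizing $t-s$. The corresponding curve $\sigma$ is simple and satisfies $\bm\nu=\bm\nu_\sigma$.
\end{proof}

\begin{remark}
The dimension matters only in Step 1, where \eqref{e-green} shows that long simple loops contribute nothing after normalization. The same is not true of long simple arcs, which may spiral towards a circle. This is why we use $B_0$ as well as $B$.
\end{remark}

\section{Measures as superposition of simple curves}\label{s-proof}

\begin{proof}[Proof of the Main Theorem]
If $\bm\mu=0$, take $\eta=0$. Otherwise we may assume by homogeneity that $N(\bm\mu)=1$. Theorem~\ref{t-choquet} gives a probability measure $\pi$ on $B$, concentrated on $\ext B$, such that
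\begin{equation*}
\langle\bm\mu,\Phi\rangle=\int_B\langle\bm\nu,\Phi\rangle\,d\pi(\bm\nu)\qquad\text{for all }\Phi\in\D.
\end{equation*}
By Proposition~\ref{p-extreme}, the range of the Borel map $\Gamma_{\mathrm s}\ni\gamma\mapsto\bm\nu_\gamma\in B$ contains $\ext B$. By Theorem~\ref{t-lift}, $\pi$ is the image under this map of a Borel probability measure $\theta$ on $\Gamma_{\mathrm s}$. Define $d\eta:=w^{-1}\,d\theta$ on $\Gamma_{\mathrm s}$, and extend $\eta$ by zero to $\Gamma$. Since $0<w<\infty$ on $\Gamma_{\mathrm s}$, the measure $\eta$ is $\sigma$-finite, and
\begin{equation*}
\int_\Gamma w\,d\eta=1,\qquad
\langle\bm\mu,\Phi\rangle=\int_\Gamma\langle\bm\mu_\gamma,\Phi\rangle\,d\eta(\gamma)\quad\text{for all }\Phi\in\D.
\end{equation*}
As $\|\bm\mu_\gamma\|\le w(\gamma)$, the second identity extends by density to all $\Phi\in C_0(\R^2;\R^2)$. This is \eqref{e-a}. Testing it with gradients, we also get $\dive\bm\mu=\int_\Gamma\dive\bm\mu_\gamma\,d\eta(\gamma)$. These two representations imply
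\begin{equation}\label{e-ineq}
|\bm\mu|\le\int_\Gamma|\bm\mu_\gamma|\,d\eta(\gamma),\qquad
|\dive\bm\mu|\le\int_\Gamma|\dive\bm\mu_\gamma|\,d\eta(\gamma),
\end{equation}
first on open sets, by duality, and then on Borel sets, by outer regularity. The total masses of the two left-hand sides add up to $N(\bm\mu)=1$. Those of the right-hand sides add up to $\int N(\bm\mu_\gamma)\,d\eta\le\int w\,d\eta=1$. Hence both inequalities in \eqref{e-ineq} are equalities of measures, which proves \eqref{e-b} and \eqref{e-c}.
\end{proof}

\end{document}
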